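\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\fqstar}{\F_q^{\times}}
\newcommand{\Vbar}{\overline{V_{\lambda}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Finite hypergeometric functions and point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beukers, Cohen and Mellit which expresses
finite hypergeometric sums over $\Q$ as point counts. We also show that the
non-singularity in that theorem has to be understood up to finite quotients.
\end{abstract}

\section{Introduction}

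Hypergeometric functions over finite fields go back to Greene \cite{greene} and
Katz \cite{katz}. They arise from the classical series when Gamma factors are
replaced by Gauss sums. In examples they were found to count points on varieties,
such as the Legendre curves \cite{ono}. Beukers, Cohen and Mellit \cite{bcm}
proved a result of this kind for all parameters defined over $\Q$. The purpose of
this paper is to give a simpler proof of their theorem. We begin with the
notation needed to state it.

Let $\bm\alpha,\bm\beta$ be multisets of $d\ge1$ rational numbers, disjoint
modulo $\Z$. They are {\it defined over $\Q$} if
$$\prod_{k=1}^d\frac{z-e^{2\pi i\alpha_k}}{z-e^{2\pi i\beta_k}}
=\frac{(z^{p_1}-1)\cdots(z^{p_r}-1)}{(z^{q_1}-1)\cdots(z^{q_s}-1)}$$
for some positive integers $p_i,q_j$. We fix such integers and put
$$n=r+s,\qquad \gamma=(p_1,\ldots,p_r,-q_1,\ldots,-q_s),$$
$$M=\frac{p_1^{p_1}\cdots p_r^{p_r}}{q_1^{q_1}\cdots q_s^{q_s}},\qquad
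\epsilon=(-1)^{q_1+\cdots+q_s}.$$
Then $n\ge3$ and $\gamma_1+\cdots+\gamma_n=0$. We write $[n]=\{1,\ldots,n\}$.

Let $q$ be a prime power coprime to all $p_i,q_j$. When no $p_i$ equals a $q_j$,
this just says that $q$ is coprime to the denominators of $\bm\alpha$ and
$\bm\beta$. Choose a non-trivial additive character $\psi$ of $\F_q$ and a
character $\omega$ of $\fqstar$ of order $q-1$, and let
$g(m)=\sum_{x\in\fqstar}\omega(x)^m\psi(x)$. Finally put
$$s(m)=\min\bigl(\#\{i:\ q-1\mid p_im\},\ \#\{j:\ q-1\mid q_jm\}\bigr).$$
This is the order of vanishing of
$\gcd\bigl(\prod_i(z^{p_i}-1),\prod_j(z^{q_j}-1)\bigr)$ at $e^{2\pi im/(q-1)}$.
We use the definition of \cite[Assumption 1.4]{bcm}.

\begin{definition}[Finite hypergeometric sum over $\Q$]\label{defH}
For $t\in\fqstar$,
$$H_q(\bm\alpha,\bm\beta|t)=\frac{(-1)^{r+s}}{1-q}\sum_{m=0}^{q-2}
q^{s(m)-s(0)}g(\gamma_1m)\cdots g(\gamma_nm)\,\omega(\epsilon M^{-1}t)^m.$$
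\end{definition}

For $\lambda\in\fqstar$, the variety $V_\lambda$ consists of the points of
$\PP^{n-1}$ with non-zero coordinates which satisfy
$$x_1+\cdots+x_r=y_1+\cdots+y_s,\qquad
\lambda x_1^{p_1}\cdots x_r^{p_r}=y_1^{q_1}\cdots y_s^{q_s}.$$
We denote by $\Vbar$ its completion from \cite[Definition 5.1]{bcm}, which we
construct again in Section \ref{completion}. A variety over $\F_q$ will be called
{\it quasi-smooth} if, over $\overline{\F}_q$, it is locally the quotient of a
smooth variety by a finite abelian group of order prime to $q$.

\begin{theorem}[Beukers, Cohen, Mellit {\cite[Theorem 1.5]{bcm}}]\label{main}
Assume that $\gcd(\gamma_1,\ldots,\gamma_n)=1$ and $M\lambda\ne1$. Then
$V_\lambda$ is smooth, $\Vbar$ is a quasi-smooth completion of it, and
$$|\Vbar(\F_q)|=P_{rs}(q)+(-1)^{r+s-1}q^{\min(r-1,s-1)}
H_q(\bm\alpha,\bm\beta|M\lambda),$$
where
$$P_{rs}(q)=\sum_{m=0}^{\min(r-1,s-1)}\binom{r-1}{m}\binom{s-1}{m}
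\frac{q^{r+s-m-2}-q^m}{q-1}.$$
\end{theorem}

The variety and the formula are those of \cite{bcm}, but one word differs: there
$\Vbar$ is called non-singular. As Roberts and Rodriguez Villegas point out
\cite[Section 3]{rrv}, it usually has quotient singularities. If non-singular is
taken to mean smooth, the statement is false, even when one is free to choose
another completion. The following example, proved in Section \ref{smooth}, shows
this.

\begin{theorem}\label{nosmooth}
Let $\gamma=(4,-1,-1,-1,-1)$, let $q$ be odd and $256\lambda\ne1$. Every smooth
complete surface over $\F_q$ which contains $V_\lambda$ as a dense open subset
has at least $18q$ more rational points than the number given in Theorem
\ref{main}.
\end{theorem}

The proof of Theorem \ref{main} in \cite{bcm} constructs coordinates on each
boundary component of $\Vbar$ and counts its points with Gauss sums. The results
are then added by means of three combinatorial identities, one proved by an
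involution and two by recurrences \cite[Propositions 4.3 and 5.5--5.8]{bcm}. The
only other proof known to us is Abdelraouf's generalization \cite{abdelraouf}. It
counts points face by face on a Newton polytope and uses a fan modelled on that of
\cite{bcm}.

Here the individual components are neither given coordinates nor counted. We write
the weight of each component as the value of one linear form $L$ on a product.
Under $L$, the sum over all components splits into $n$ one-variable character sums.
The combinatorics reduces to the relation $XY=q$ between two variables, which
produces both $q^{s(m)}$ and $P_{rs}(q)$. The only outside results used for Theorem
\ref{main} are the orthogonality of characters and the textbook facts on toric
varieties listed in Section \ref{completion}.
\medskip

\noindent{\bf Credits:} The staircase fan, the use of characters and the device of
adding and subtracting the maximal cells are taken from \cite{bcm}. The recurrence
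in Lemma \ref{weights} is the one for weighted Delannoy paths; it appears for
maximal cells in \cite[Proposition 5.8]{bcm}. Encoding a sequence by a linear form
is the umbral method \cite{romanrota}. Lemma \ref{corner} is the classical
north-west corner rule; see \cite[Section 6.2]{lrs} for the staircase
triangulation. Studying a toric hypersurface through the truncations of its
equation is standard, see \cite{dk} and \cite{abdelraouf}. Our contribution is the
form $L$ and the resulting factorization.

\section{A linear form, basic properties}\label{form}

In the ring $\mathbb C[X,X^{-1}]$ put $Y=q/X$. The elements
$1,X,X^2,\ldots,Y,Y^2,\ldots$ form a basis. Let $L$ be the linear form which takes
the value $1$ on each of them. Since $XY=q$,
\begin{equation}\label{min}
L(X^aY^b)=q^{\min(a,b)}\qquad(a,b\ge0).
\end{equation}

\begin{lemma}\label{polynomial}
We have
$$L\bigl((q-X)^r(q-Y)^s\bigr)-qL\bigl((1-X)^r(1-Y)^s\bigr)=q(q-1)^2P_{rs}(q).$$
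\end{lemma}

\begin{proof}
Let $E=(1-X)(1-Y)=1+q-X-Y$. Then $L(E)=q-1$, and $L(EX^k)=L(EY^k)=0$ for $k\ge1$.
So for every $F$, the value $L(EF)$ is $q-1$ times the constant term of $F$. As
$(q-X)(q-Y)=qE$, the left-hand side is $q(q-1)$ times the constant term of
$$(q-X)^{r-1}(q-Y)^{s-1}-(1-X)^{r-1}(1-Y)^{s-1}.$$
By the binomial theorem this constant term is $(q-1)P_{rs}(q)$.
\end{proof}

A {\it cell} is a subset $C$ of $\{1,\ldots,r\}\times\{1,\ldots,s\}$, possibly
empty, which is totally ordered for the componentwise order. Its {\it support}
$S(C)\subset[n]$ consists of the numbers $i$ and $r+j$ with $(i,j)\in C$. The cell
is {\it maximal} if $S(C)=[n]$. Put $Z_k=X$ for $k\le r$ and $Z_k=Y$ for $k>r$.

\begin{lemma}\label{weights}
For every $S\subset[n]$,
$$\sum_{C:\ S(C)=S}(q-1)^{|S|-|C|}=L\Bigl(\prod_{k\in S}(1-Z_k)\Bigr).$$
\end{lemma}

\begin{proof}
After renumbering we may take $S=\{1,\ldots,a\}\cup\{r+1,\ldots,r+b\}$. Call the
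left-hand side $w_{a,b}$. The right-hand side is $L((1-X)^a(1-Y)^b)$. Both are $1$
if $a=b=0$, and both are $0$ if exactly one of $a,b$ is zero.

Let $a,b\ge1$. A cell with support $S$ ends in $(a,b)$. Deleting this pair is a
bijection onto the cells whose support is $S$ with $a$, or $r+b$, or both removed.
Hence
$$w_{a,b}=w_{a-1,b}+w_{a,b-1}+(q-1)w_{a-1,b-1}.$$
The right-hand side obeys the same recurrence, because
$(1-X)(1-Y)=(1-Y)+(1-X)+(q-1)$.
\end{proof}

\section{The completion}\label{completion}

From here on $\gcd(\gamma_1,\ldots,\gamma_n)=1$. Put $x_{r+j}=-y_j$ and
$x^\gamma=\prod_kx_k^{\gamma_k}$. Then $V_\lambda$ is the hypersurface
$x_1+\cdots+x_n=0$ in
$$T_\lambda=\{x\in\PP^{n-1}:\ x_1\cdots x_n\ne0,\ \epsilon\lambda x^\gamma=1\}.$$
Since $\gamma$ is primitive, the equation $x^\gamma=1$ defines a split torus of
dimension $n-2$, and $T_\lambda$ is its translate by an $\F_q$-rational point. We
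identify the two by this translation. The lattice of one-parameter subgroups is
$$\Lambda=\{\xi\in\Z^n:\ \gamma\cdot\xi=0\}/\Z(1,\ldots,1).$$
Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$ and put
$v_{ij}=e_i/p_i+e_{r+j}/q_j$.

\begin{lemma}\label{corner}
Every $\xi\in\R_{\ge0}^n$ with $\gamma\cdot\xi=0$ has a unique expression
$\xi=\sum_{(i,j)\in C}t_{ij}v_{ij}$ with $C$ a cell and all $t_{ij}>0$. If $\xi$ is
integral, so are the $t_{ij}$.
\end{lemma}

\begin{proof}
The condition is that the matrix $(t_{ij})$ has row sums $p_i\xi_i$ and column
sums $q_j\xi_{r+j}$. Cut one interval in two ways, into consecutive pieces $I_i$ of
length $p_i\xi_i$ and into consecutive pieces $J_j$ of length $q_j\xi_{r+j}$. The
non-zero lengths of the $I_i\cap J_j$ give a solution, which is integral if $\xi$
is. Conversely, given a solution, lay segments of lengths $t_{ij}$ end to end in
the order of $C$. Those with first index $i$ fill $I_i$ and those with second index
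$j$ fill $J_j$. So $t_{ij}$ is the length of $I_i\cap J_j$.
\end{proof}

For a non-maximal cell $C$ let $\sigma_C\subset\Lambda_\R$ be the cone spanned by
the $v_{ij}$ with $(i,j)\in C$. Each class in $\Lambda_\R$ has exactly one
representative with smallest coordinate $0$. By Lemma \ref{corner} the class is
therefore, in exactly one way, a positive combination of the $v_{ij}$ in a
non-maximal cell. So the $\sigma_C$ form a simplicial fan which covers
$\Lambda_\R$, and $\dim\sigma_C=|C|$. This is the fan $\Sigma'$ of \cite{bcm}.

\begin{definition}
We let $\Vbar$ be the closure of $V_\lambda$ in the toric variety of this fan.
\end{definition}

We need the following facts about this toric variety, for which we refer to
\cite[\S2 and \S5]{danilov}.
\begin{enumerate}
\item It is complete, and it is the disjoint union of orbits $O_C$, one for each
cone. The orbits $O_{C'}$ with $C'\subset C$ make up an affine open set $U_C$. Its
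coordinate ring is spanned by the characters which are non-negative on $\sigma_C$.
\item The orbit $O_C$ is the quotient of $T_\lambda$ by a direct factor
$\mathbb G_m^{|C|}$. If a character is zero on $\sigma_C$, its restriction to $O_C$
pulls back to the same character on $T_\lambda$. The other characters in the
coordinate ring of $U_C$ vanish on $O_C$.
\item Choose a non-zero lattice vector on each edge of $\sigma_C$. Suppose they
generate a subgroup of $\Lambda\cap\R\sigma_C$ of index $e$ prime to $q$. Then,
over $\overline{\F}_q$, we have $U_C\cong(\mathbb A^{|C|}/G)\times O_C$ for a
diagonal group $G$ of order $e$. The orbit $O_C$ corresponds to $\{0\}\times O_C$.
\end{enumerate}

Take $h\notin S(C)$. The function $x_k/x_h$ is a constant times a character. This
character is non-negative on $\sigma_C$, and it is zero on $\sigma_C$ exactly when
$k\notin S(C)$. So $f=(x_1+\cdots+x_n)/x_h$ is regular on $U_C$, and $f|_{O_C}$
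pulls back to the function
$$f_C=\sum_{k\notin S(C)}x_k/x_h$$
on $T_\lambda$. The characters involved are distinct, because $\gamma$ has at least
three non-zero entries. So $f_C\ne0$, and likewise $f_{C'}\ne0$ for $C'\subset C$.
Thus the hypersurface $f=0$ contains no orbit, and none of its components lies in
$U_C\setminus T_\lambda$. It follows that $\Vbar\cap U_C$ is the zero set of $f$.

\begin{proposition}\label{orbitcount}
For $S\subset[n]$ let $N_S$ be the number of $x\in T_\lambda(\F_q)$ with
$\sum_{k\notin S}x_k=0$. Then
$$|\Vbar(\F_q)|=\sum_{C:\ S(C)\ne[n]}(q-1)^{-|C|}N_{S(C)}.$$
\end{proposition}

\begin{proof}
By fact 2, every fibre of $T_\lambda(\F_q)\to O_C(\F_q)$ has $(q-1)^{|C|}$
elements. The preimage of $\Vbar\cap O_C$ is the zero set of $f_C$.
\end{proof}

\begin{proposition}\label{quasismooth}
If $M\lambda\ne1$, then $\Vbar$ is quasi-smooth and each $\Vbar\cap O_C$ is smooth.
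In particular $V_\lambda$ is smooth.
\end{proposition}

\begin{proof}
We work over $\overline{\F}_q$. In the coordinates $\tau_k=dx_k/x_k$ the tangent
space of $T_\lambda$ is given by $\gamma\cdot\tau=0$. At a zero $x$ of $f_C$ we
have $df_C=\sum_{k\notin S(C)}(x_k/x_h)\tau_k$. If this vanishes on the tangent
space, it is a non-zero multiple of $\gamma\cdot\tau$. No $\gamma_k$ is zero in
$\F_q$, so then $C$ is empty and $x=(\gamma_1:\cdots:\gamma_n)$. This gives
$1=\epsilon\lambda x^\gamma=M\lambda$, which is excluded. Hence $f|_{O_C}$ has
non-zero differential at each of its zeros, and $\Vbar\cap O_C$ is smooth.

Apply fact 3 to the vectors $p_iq_jv_{ij}$. The group $\Lambda\cap\R\sigma_C$ is
generated by $\Lambda\cap\sigma_C$, so by Lemma \ref{corner} it lies in
$\sum_{(i,j)\in C}\Z v_{ij}$. Thus $e$ divides $\prod_{(i,j)\in C}p_iq_j$ and is
prime to $q$. Let $W$ be the hypersurface $f=0$ in $\mathbb A^{|C|}\times O_C$.
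Since $e$ is invertible, $W/G$ is the hypersurface $f=0$ in $U_C$. By the first
paragraph the smooth locus $W^0$ of $W$ contains $W\cap(\{0\}\times O_C)$. So
$W^0/G$ is an open neighbourhood of $\Vbar\cap O_C$ in $\Vbar$.
\end{proof}

\section{Proof of the main theorem}\label{count}

It remains to evaluate the sum in Proposition \ref{orbitcount}. We add the maximal
cells to it and group the cells by their support. Since $N_{[n]}=(q-1)^{n-2}$,
Lemma \ref{weights} gives
\begin{equation}\label{allcells}
|\Vbar(\F_q)|+\frac{L\bigl((1-X)^r(1-Y)^s\bigr)}{(q-1)^2}
=L\Bigl(\sum_{S\subset[n]}N_S\prod_{k\in S}\frac{1-Z_k}{q-1}\Bigr).
\end{equation}
Each projective point has $q-1$ representatives, so by orthogonality of characters
$$q(q-1)^2N_S=\sum_{m=0}^{q-2}\sum_{v\in\F_q}\sum_{x\in(\fqstar)^n}
\omega(\epsilon\lambda x^\gamma)^m\prod_{k\notin S}\psi(vx_k).$$
Insert this in (\ref{allcells}). The sum over $S$ is then the expansion of a
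product over $k$, and we obtain
\begin{equation}\label{product}
q(q-1)^2|\Vbar(\F_q)|+qL\bigl((1-X)^r(1-Y)^s\bigr)
=\sum_{m,v}\omega(\epsilon\lambda)^mL(F_1\cdots F_n),
\end{equation}
where
$$F_k=\sum_{x\in\fqstar}\omega(x)^{\gamma_km}
\Bigl(\psi(vx)+\frac{1-Z_k}{q-1}\Bigr).$$
Let $\delta_k=1$ if $q-1$ divides $\gamma_km$, and $\delta_k=0$ otherwise. The
second term in the bracket contributes $\delta_k(1-Z_k)$. Using $g(0)=-1$ we find
$$F_k=\begin{cases}
\delta_k\,(q-Z_k)&\text{if }v=0,\\[2pt]
\omega(v)^{-\gamma_km}g(\gamma_km)\,Z_k^{\delta_k}&\text{if }v\ne0.
\end{cases}$$

For $v=0$ only $m=0$ contributes, because the $\gamma_k$ have greatest common
divisor $1$. For $v\ne0$ the powers of $\omega(v)$ cancel, because the $\gamma_k$
have sum $0$, and $L(\prod_kZ_k^{\delta_k})=q^{s(m)}$ by (\ref{min}). So the
right-hand side of (\ref{product}) equals
$$L\bigl((q-X)^r(q-Y)^s\bigr)+(q-1)\sum_{m=0}^{q-2}
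q^{s(m)}g(\gamma_1m)\cdots g(\gamma_nm)\,\omega(\epsilon\lambda)^m.$$
Lemma \ref{polynomial} now yields
\begin{equation}\label{final}
|\Vbar(\F_q)|=P_{rs}(q)+\frac1{q(q-1)}\sum_{m=0}^{q-2}
q^{s(m)}g(\gamma_1m)\cdots g(\gamma_nm)\,\omega(\epsilon\lambda)^m.
\end{equation}
Since $s(0)=\min(r,s)$, Definition \ref{defH} turns this into the formula of
Theorem \ref{main}. With Proposition \ref{quasismooth} the proof is complete.
\hfill$\Box$
\medskip

The conditions that $M\lambda\ne1$ and that $q$ is coprime to the $p_i,q_j$ were
not used in deriving (\ref{final}). That formula holds for every prime power $q$
and every $\lambda\in\fqstar$.

\section{Smooth completions}\label{smooth}

This section is not needed for Theorem \ref{main}. It shows that quasi-smooth
cannot be replaced there by smooth. The surface we use is the well-known mirror
quartic, see for instance \cite[Section 4]{hartmann}. We need two facts on surfaces
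over an algebraically closed field, see \cite[Chapters 3, 4 and 10]{badescu}. The
minimal resolution of a surface with only rational double points has as its
canonical class the pull-back of the canonical class. And a birational map from a
smooth complete surface to a smooth projective surface with nef canonical class is
a morphism.

\begin{proof}[Proof of Theorem \ref{nosmooth}]
Write $x=y_1+y_2+y_3+y_4$ and let $Q\subset\PP^3$ be the quartic
$\lambda x^4=y_1y_2y_3y_4$. The complement of $V_\lambda$ in $Q$ consists of the
four lines $x=y_j=0$. They meet in pairs in six distinct rational points, so they
contain $4q-2$ rational points.

In Proposition \ref{orbitcount} the empty cell contributes $|V_\lambda(\F_q)|$.
There are $4,6,4$ cells with $1,2,3$ elements, and for these $N_{S(C)}$ equals
$(q-1)(q-2)$, $(q-1)^2$ and $0$. Together they contribute $4(q-2)+6=4q-2$. Hence
$|Q(\F_q)|=|\Vbar(\F_q)|$.

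The surface $Q$ is smooth on $V_\lambda$, by Proposition \ref{quasismooth}, and at
the points where exactly one $y_j$ vanishes. At each of the six remaining points
two coordinates $y_i,y_j$ vanish. There $x,y_i,y_j$ are local parameters on $\PP^3$
and the equation reads $x^4=uy_iy_j$ with $u$ a unit. This is a rational double
point of type $A_3$. Two blow-ups replace it by a chain of three projective lines
over $\F_q$, which has $3q+1$ rational points. So the minimal resolution $K$ of $Q$
satisfies
$$|K(\F_q)|=|\Vbar(\F_q)|+18q.$$
Its canonical class is trivial, since $Q$ is a quartic.

Let $V'$ be any smooth completion of $V_\lambda$ over $\F_q$. The birational map
$V'\dashrightarrow K$ is then a morphism, and its inverse is defined outside a
finite set. Given $P\in K(\F_q)$, choose a curve in $K$, defined over $\F_q$, which
passes through $P$ and is smooth at $P$. As $V'$ is complete, the restriction of
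the inverse to this curve extends over $P$. This gives a rational point of $V'$
above $P$. Therefore $|V'(\F_q)|\ge|K(\F_q)|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abdelraouf} A.~Abdelraouf, Hypergeometric motives from toric
hypersurfaces, arXiv:2509.17624.
\bibitem{badescu} L.~B\u adescu, {\it Algebraic Surfaces}, Universitext, Springer,
2001.
\bibitem{bcm} F.~Beukers, H.~Cohen, A.~Mellit, Finite hypergeometric functions,
Pure Appl. Math. Q. 11 (2015), 559--589. Numbering as in arXiv:1505.02900.
\bibitem{danilov} V.~I.~Danilov, The geometry of toric varieties, Russian Math.
Surveys 33:2 (1978), 97--154.
\bibitem{dk} V.~I.~Danilov, A.~G.~Khovanskii, Newton polyhedra and an algorithm for
computing Hodge--Deligne numbers, Math. USSR-Izv. 29 (1987), 279--298.
\bibitem{lrs} J.~A.~De Loera, J.~Rambau, F.~Santos, {\it Triangulations}, Springer,
2010.
\bibitem{greene} J.~Greene, Hypergeometric functions over finite fields, Trans.
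Amer. Math. Soc. 301 (1987), 77--101.
\bibitem{hartmann} H.~Hartmann, Period- and mirror-maps for the quartic K3,
arXiv:1101.4601.
\bibitem{katz} N.~M.~Katz, {\it Exponential Sums and Differential Equations},
Annals of Math. Studies 124, Princeton University Press, 1990.
\bibitem{ono} K.~Ono, Values of Gaussian hypergeometric series, Trans. Amer. Math.
Soc. 350 (1998), 1205--1223.
\bibitem{rrv} D.~P.~Roberts, F.~Rodriguez Villegas, Hypergeometric motives, Notices
Amer. Math. Soc. 69 (2022), 914--929, arXiv:2109.00027.
\bibitem{romanrota} S.~M.~Roman, G.-C.~Rota, The umbral calculus, Adv. Math. 27
(1978), 95--188.
\end{thebibliography}

\end{document}
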